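# Random free products with arbitrary subgroups of groups acting on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott and Hull proved that a subgroup $R$ generated by independent random walks forms a free product with a fixed subgroup $H$, provided that the walks have bounded steps, $H$ is quasi-convex, and some loxodromic WPD element is transverse to $H$. We remove these hypotheses. For any non-elementary walks and any subgroup $H$, we compute the limiting probability that $\langle H,R\rangle$ is an undistorted free product. It is a product of harmonic measures of the set on which $H$ acts freely and discontinuously. Under transversality we obtain exponential bounds without moment conditions, and for convex cocompact $H$ we obtain a complete algebraic dichotomy. Examples show that these results are sharp.

## 1 Introduction

This paper concerns the subgroup generated by a fixed subgroup $H$ and several random elements of a group acting on a hyperbolic space. One expects the random elements to satisfy no relations with $H$ as long as $H$ is small. We identify the relevant kind of smallness: the walks should converge to boundary points near which $H$ acts freely and discontinuously.

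The deterministic model is a statement of Gromov, proved by Arzhantseva [Arz] and Minasyan [Min]. Up to a finite normal subgroup, it enlarges any infinite index quasi-convex subgroup $H$ of a non-elementary hyperbolic group to a quasi-convex subgroup $H*\mathbb Z$. Abbott and Hull [AH, Theorem 1.1] showed that random elements do this with probability tending to one. Besides conditions on finite subgroups, they assume that the distributions are bounded and reversible, that $H$ has quasi-convex orbits, and that a loxodromic WPD element common to all the walks is transverse to $H$. Hull, Minasyan and Osin [HMO] constructed transverse elements for infinite index convex cocompact subgroups, keeping the assumptions on the distributions. For $H=\{1\}$, Taylor and Tiozzo [TT] need no moment condition, and Choi [Ch] gives an exponential rate.

Let $G$ act by isometries on a geodesic hyperbolic space $X$ with basepoint $o$, and put $|g|=d(o,go)$. Distributions on $G$ have countable support, and no moment condition is ever imposed. Let $\Gamma_\mu^+$ and $\Gamma_\mu$ be the monoid and the group generated by the support of $\mu$. We call $\mu$ *non-elementary* if $\Gamma_\mu^+$ contains two loxodromic elements with no common fixed point. We call it *WPD* if, in addition, $\Gamma_\mu^+$ contains a loxodromic WPD element. In that case $E(\mu)$ denotes the largest finite subgroup of $G$ normalized by $\Gamma_\mu$. We write $\nu$ and $\check\nu$ for the hitting measures on $\partial X$ of $\mu$ and of $\check\mu(g)=\mu(g^{-1})$.

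Let $w_1,\dots,w_k$ be independent random walks of length $n$ driven by $\mu_1,\dots,\mu_k$. Let $R=\langle w_1,\dots,w_k\rangle$, and let $T$ be the set of $2k$ letters $w_i^{\pm1}$. For $A\subseteq G$ with $1\in A=A^{-1}$, a *reduced $A$-word* is an expression
$$g=a_0t_1a_1\cdots t_ma_m,\qquad m\ge1,\ a_j\in A,\ t_j\in T,$$
with no subword $t\cdot1\cdot t^{-1}$. We say that $R$ is *free from $A$* if no such word represents $1$. For a subgroup $H$, this means that the natural map $H*\mathbb F_k\to\langle H,R\rangle$ is an isomorphism.

We say that $R$ *combines with $H$* if the conclusions of [AH, Theorem 1.1] hold. That is, $R$ is free from $H$, and $\langle H,R\rangle$ has quasi-convex orbits, respectively is quasi-isometrically embedded in $X$, whenever $H$ has that property. For $0<\lambda<1$, we say that $R$ *$\lambda$-combines* with $H$ if, in addition, every reduced $H$-word satisfies
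$$|g|\ \ge\ \sum_j|a_j|+\lambda\sum_j|t_j|.\tag{1.1}$$

Finally, let $\Lambda H\subseteq\partial X$ be the limit set of $H$. Let $\Omega_H$ be the set of $\xi\in\partial X\setminus\Lambda H$ which are not in the closure of $\{h\xi: 1\ne h\in H\}$.

**Theorem 1.1.** *Let $\mu_1,\dots,\mu_k$ be non-elementary, and let $H$ be any subgroup of $G$. For every $0<\lambda<1$,*
$$\lim_{n\to\infty}\operatorname{Prob}(R\text{ $\lambda$-combines with }H)=\prod_{i=1}^k\nu_i(\Omega_H)\,\check\nu_i(\Omega_H).$$
*If each $\mu_i$ is WPD and $H\cap E(\mu_i)=\{1\}$, then this limit equals*
$$\prod_{i=1}^k\bigl(1-\nu_i(\Lambda H)\bigr)\bigl(1-\check\nu_i(\Lambda H)\bigr).$$

In the WPD case, quasi-convexity and transversality are thus replaced by the single condition that $\Lambda H$ is null, and this condition is necessary for (1.1). The condition $H\cap E(\mu_i)=\{1\}$ is necessary even for freeness, since a power of $w_i$ centralizes $E(\mu_i)$.

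**Exponential bounds.** When transverse elements exist (Definition 2.3), we obtain a rate, and one random subgroup works for many subgroups $H$ at once.

**Theorem 1.2.** *Let $\mu_1,\dots,\mu_k$ be WPD, and let $A=A^{-1}\subseteq G$ satisfy $A\cap E(\mu_i)=\{1\}$ for all $i$. Suppose that each $\Gamma^+_{\mu_i}$ contains a loxodromic element transverse to $A$. Then there are $B,c>0$ such that, with probability at least $1-Bk^2e^{-cn}$, the subgroup $R$ is free from $A$ and combines with every subgroup contained in $A$.*

The case $A=H$ contains [AH, Theorem 1.1]. The constants depend only on $A$ and on which distributions occur, so $k$ may grow exponentially with $n$. The transverse elements need not be WPD, and they may depend on $i$.

**Convex cocompact subgroups.** For these subgroups the outcome is decided by an algebraic condition.

**Theorem 1.3.** *Let $\mu_1,\dots,\mu_k$ be WPD, and let $H$ be quasi-isometrically embedded in $X$. Suppose that for all $i$*
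$$H\cap E(\mu_i)=\{1\}\quad\text{and}\quad[\Gamma_{\mu_i}:\Gamma_{\mu_i}\cap H]=\infty.$$
*Then there are $B,c>0$ such that $R$ combines with $H$ with probability at least $1-Bk^2e^{-cn}$. If either condition fails for some $i$, then $R$ is never free from $H$.*

This strengthens [HMO, Theorem 1.7]. It also covers cases in which no transverse element exists, such as walks on a conjugate of $H$ that meets $H$ trivially.

**Sharpness.** One might hope that $\Lambda H\ne\partial X$ suffices for generic freeness, that the rate is always exponential, or that freeness alone forces $\Lambda H$ to be null. All three statements are false.

**Theorem 1.4.** *Let $k=1$, and use the simple random walk on the standard generators.*

*(a) For $d\ge3$, let $\mathbb Z*\mathbb Z^{d-1}$ act on its Bass–Serre tree. There is a subgroup $H$ with quasi-convex orbits such that $\operatorname{Prob}(R\text{ is free from }H)\to(1-\nu(\Lambda H))^2\in(0,1)$.*

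*(b) For $d=2$, there is a subgroup $H$ with quasi-convex orbits and $\nu(\Lambda H)=0$ such that $\operatorname{Prob}(R\text{ is not free from }H)\ge c/\log n$ for some $c>0$ and all large $n$.*

*(c) Let $\mathbb F_2$ act on its Cayley tree. There is a subgroup $H$ with $\Lambda H=\partial X$ such that $\operatorname{Prob}(R\text{ is free from }H)\to1$.*

By (a), the lower bound that Theorem 1.1 gives for the probability of freeness is attained. By (c), freeness alone cannot be characterized in terms of the limit set, and we give no characterization of it for arbitrary $H$.

**Organization.** Section 2 contains background and our one probabilistic estimate, Lemma 2.6. It replaces the matching estimates of [AH], which require bounded steps. It is a simple relative of the Schottky and pivoting arguments of [BMSS, Gou, Ch]. Section 3 gives a ping-pong criterion in the tradition of Nielsen and Klein; see [GLY, §5] for a recent deterministic version. Theorem 1.1 is proved in Sections 4 and 5, and Theorems 1.2 and 1.3 in Section 6. Section 7 contains applications and the proof of Theorem 1.4.

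## 2 Preliminaries

### 2.1 Hyperbolic metric spaces

Write $(x\mid y)_p$ for the Gromov product, $(x\mid y)=(x\mid y)_o$, and $|x|=d(o,x)$. Fix $\delta\ge1$ such that
$$(x\mid z)_p\ge\min\{(x\mid y)_p,(y\mid z)_p\}-\delta\tag{2.1}$$
for all points of $X$. We also use the identity
$$(x\mid y)_p=(x\mid y)+|p|-(x\mid p)-(y\mid p).\tag{2.2}$$

The symbol $O(\delta)$ denotes a quantity bounded by an absolute constant times $\delta$. We fix an absolute multiple $D$ of $\delta$ which is large compared with all such terms; none of these terms depends on $D$. The Gromov product extends to $\overline X=X\cup\partial X$ by taking lower limits. The extension is lower semicontinuous, and (2.1) and (2.2) persist up to $O(\delta)$.

For a geodesic $\sigma\colon[0,\ell]\to X$, the *position* of $x$ along $\sigma$ is $\pi(x)=(x\mid\sigma(\ell))_{\sigma(0)}$. A path *runs along* a set if it passes within $O(\delta)$ of each point of that set. The following facts are clear in a tree, and they hold in $X$ by tree approximation [GH, Chapter 2].

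- **(T1)** If $\pi(y)-\pi(x)\ge D$, then $[x,y]$ runs along $\sigma[\pi(x),\pi(y)]$.
- **(T2)** If $\pi(o),\pi(z)\le r$ and $\pi(p),\pi(p')\ge r+D$, then $(z\mid p)\le(p\mid p')-D+O(\delta)$.
- **(T3)** If $z\in[z_1,z_2]$, then $(z\mid p)\le\max_i(z_i\mid p)+O(\delta)$.

**Lemma 2.1** ([Gou, §3.2]). *Suppose that $(x_{j-1}\mid x_{j+1})_{x_j}\le K$ and $d(x_j,x_{j+1})\ge2K+4\delta+1$ along a sequence $x_0,\dots,x_m$. Then $(x_0\mid x_m)_{x_j}\le K+2\delta$ for all $j$, and*
$$d(x_0,x_m)\ge\sum_j\bigl(d(x_j,x_{j+1})-2K-2\delta\bigr).$$

### 2.2 Group actions

In terms of Gromov products,
$$\Omega_H=\Bigl\{\xi\in\partial X:\ \sup_{h\in H}(ho\mid\xi)<\infty,\ \ \sup_{1\ne h\in H}(h\xi\mid\xi)<\infty\Bigr\}.$$
This is a Borel set, by lower semicontinuity.

Put $\operatorname{Stab}_K(b)=\{g\in G:|g|\le K,\ |b^{-1}gb|\le K\}$. A loxodromic element $f$ is *WPD* if for each $K$ there is $N\ge1$ such that $\operatorname{Stab}_K(f^N)$ is finite. Its attracting and repelling points are denoted $f^+$ and $f^-$.

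The next lemma says that an isometry which preserves both sides of a segment slides that segment.

**Lemma 2.2.** *Let $\sigma$ be a geodesic, and let $r_1\le r_0\le r_2$ with $r_2-r_1\ge D$. Suppose that $a\in G$ and $x,y\in X$ satisfy $\pi(x),\pi(ax)\le r_1$ and $\pi(y),\pi(ay)\ge r_2$. Put $u=\sigma(r_0)$ and $\tau=d(u,ay)-d(u,y)$.*

*(a) We have $d(x,u)-d(ax,u)=\tau+O(\delta)$, and $a$ moves each point of $\sigma[r_1,r_2]$ by $|\tau|+O(\delta)$.*

*(b) Suppose that $\ell\ge D$, that $r_1+D\le r_0\le r_2-2\ell$, and that $|\tau|\ge2\ell$. Then $[o,ao]$ runs along a $G$-translate of a subsegment of $\sigma[r_0,r_0+2\ell]$ of length $\ell$.*

*Proof.* (a) By (T1), both $[x,y]$ and $[ax,ay]=a[x,y]$ run along $\sigma[r_1,r_2]$. They have equal lengths, which gives the first formula. For $v\in\sigma[r_1,r_2]$, the points $v$ and $av$ are $O(\delta)$-close to the points of $[ax,ay]$ at distances $d(v,ay)$ and $d(v,y)$ from $ay$. The difference of these distances is $\tau+O(\delta)$.

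(b) Replacing $(a,x,y)$ by $(a^{-1},ax,ay)$ changes the sign of $\tau$, so we may assume $\tau>0$. By the proof of (a), $[u,au]$ runs along $\sigma[r_0,r_0+2\ell]$, and $[u,a^{-1}u]$ runs along $\sigma[r_0-D,r_0]$. Hence $(a^{-1}u\mid au)_u=O(\delta)$. By Lemma 2.1, every subpath of the $a$-invariant path $\alpha=\bigcup_ja^j[u,au]$ is at Hausdorff distance $O(\delta)$ from a geodesic with the same endpoints.

Let $v$ be a point of $\alpha$ closest to $o$. Then $av$ is closest to $ao$, and $d(v,av)\ge2\ell-O(\delta)$. So $[o,ao]$ runs along the subpath of $\alpha$ from $v$ to $av$. This subpath consists of translates of the two pieces into which some point cuts $[u,au]$. One of those pieces runs along one half of $\sigma[r_0,r_0+2\ell]$. ∎

**Definition 2.3.** A loxodromic element $f$ is *transverse* to $A\subseteq G$ if for each $K$ there is $L$ with the following property. For all $a\in A$, $g\in G$ and $j\ge L$, no geodesic $[o,ao]$ passes within $K$ of both $go$ and $gf^jo$.

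Suppose that $Ao$ is quasi-convex. Then the geodesics $[o,ao]$ stay near $Ao$, so transversality in the sense of [AH, Definition 2.7] implies this condition. Our definition is close to Yang's notion of a barrier-free set [Ya].

If $f$ is transverse to $A$, then so is $f^{-1}$. Moreover, $f$ is transverse to the product set $AA$. Indeed, suppose that $[o,aa'o]$ passes near $go$ and $gf^jo$. Then it also passes near $gf^{\lfloor j/2\rfloor}o$, and two of these three points lie near the same one of $[o,ao]$ and $a[o,a'o]$.

### 2.3 Random walks

Let $\mu$ be non-elementary, and let $w(n)$ be the associated walk.

**Theorem 2.4** ([MT1, Theorem 1.1]). *Almost surely $w(n)o$ converges to a point of $\partial X$. The law $\nu$ of this point is stationary and has no atoms.*

No separability of $X$ is needed. Convergence in that generality is [Gou, Theorem 1.3], and the atoms of maximal mass would form a finite $\Gamma_\mu$-invariant set.

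**Lemma 2.5.** *(a) As $K\to\infty$, we have $\operatorname{Prob}\bigl((x\mid w(n)o)>K\bigr)\to0$, uniformly in $n$ and $x\in\overline X$.*

*(b) There are $M$ and $C$ such that $\operatorname{Prob}\bigl((x\mid w(M)^{\pm1}y)>C\bigr)\le1/32$ for both signs and all $x,y\in\overline X$.*

*Proof.* (a) Let $w'$ be an independent copy of $w$. The two limit points are almost surely distinct, so $Z=\sup_n(w(n)o\mid w'(n)o)$ is almost surely finite. By (2.1), the square of the probability in question is at most $\operatorname{Prob}(Z>K-O(\delta))$.

(b) Choose $K$ so that the probabilities in (a) are at most $1/96$ for both $\mu$ and $\check\mu$. Choose $M$ with $\operatorname{Prob}(|w(M)|<2K+D)\le1/96$, and let $s=w(M)^{\pm1}$. With probability at least $31/32$ we have
$$(x\mid so)\le K,\qquad(y\mid s^{-1}o)\le K,\qquad|s|\ge2K+D.$$
In that case $(sy\mid so)\ge K+D-O(\delta)$, and (2.1) gives $(x\mid sy)\le K+O(\delta)$. ∎

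From now on, $M$ and $C$ denote these constants.

**Lemma 2.6.** *For each $b\in\Gamma_\mu^+$ there are $B$ and $\theta<1$ such that the following holds for all $n$ and all $x_1,x_2,y_1,y_2\in\overline X$. With probability at least $1-B\theta^n$, there is $j\le n$ such that $g=w(j)$ satisfies*
$$(g^{-1}x_i\mid bo)\le C\quad\text{and}\quad\bigl((gb)^{-1}w(n)y_i\mid b^{-1}o\bigr)\le C\qquad(i=1,2).$$

For points of $X$, the conclusion says that along $g[o,bo]$ we have $\pi(x_i)\le C$ and $\pi(w(n)y_i)\ge|b|-C$. Note that $C$ does not depend on $b$.

*Proof.* Choose $\ell$ with $p=\mu^{*\ell}(b)>0$. Group the increments into $q=\lfloor n/(2M+\ell)\rfloor$ blocks and a remainder. Write the $j$-th block as $s_ju_js'_j$, where the three factors have $M$, $\ell$ and $M$ increments. Condition on all the $u_j$, and let $J=\{j:u_j=b\}$. For $j\in J$, we try for $g$ the product of all increments up to the end of $s_j$.

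Say that $j$ *fails on the left* if one of the first two inequalities fails. Given everything before $s_j$, this has probability at most $1/16$, by Lemma 2.5(b). So $r$ specified indices all fail on the left with probability at most $16^{-r}$.

Failure on the right is defined by the other two inequalities. Given everything after $s'_j$, it too has probability at most $1/16$. Revealing the increments in reverse order gives the same bound $16^{-r}$.

If every $j\in J$ fails, then at least half of them fail on the same side. This has probability at most $2\cdot2^{|J|}\cdot16^{-|J|/2}=2\cdot2^{-|J|}$. The expectation of this quantity is $2(1-p/2)^q$. ∎

## 3 Quasi-geodesic words

**Proposition 3.1.** *Let $1\in A=A^{-1}$. Suppose that for each $t\in T$ we are given a point $q_t$ on a geodesic $[o,to]$, with $tq_{t^{-1}}=q_t$. Put*
$$Z_t=Ao\cup\{aq_{t'}:a\in A,\ t'\in T,\ (a,t')\ne(1,t)\},$$
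*and assume that*
$$(z\mid q_t)\le|q_t|-20\delta\qquad\text{for all }t\in T,\ z\in Z_t.\tag{3.1}$$
*Let $K$ be the supremum of these Gromov products. Then every reduced $A$-word satisfies*
$$|g|\ge m\quad\text{and}\quad|g|\ge\sum_j|a_j|+\sum_j|t_j|-(4K+12\delta)m.\tag{3.2}$$
*Moreover, $R$ is free from $A$ and combines with every subgroup contained in $A$.*

*Proof.* For $1\le j\le m$, let $g_j$ be the prefix of the word that precedes $t_j$, and put $x_j=g_jq_{t_j}=g_jt_jq_{t_j^{-1}}$. Put $x_0=o$ and $x_{m+1}=go$. Since the word is reduced,
$$g_j^{-1}x_{j-1}\in Z_{t_j}\quad\text{and}\quad(g_jt_j)^{-1}x_{j+1}\in Z_{t_j^{-1}}.$$
Condition (3.1) says that $(z\mid o)_{q_t}\ge20\delta$. Therefore
$$(x_{j-1}\mid g_jo)_{x_j}\ge20\delta,\qquad(x_{j+1}\mid g_jt_jo)_{x_j}\ge20\delta,\qquad(g_jo\mid g_jt_jo)_{x_j}=0.$$
Two applications of (2.1) give $(x_{j-1}\mid x_{j+1})_{x_j}\le2\delta$. Consecutive points $x_j$ are at least $20\delta$ apart. So Lemma 2.1 yields
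$$|g|\ge\sum_{j=0}^m\bigl(d(x_j,x_{j+1})-6\delta\bigr)\ge m.$$
For $0<j<m$, the definition of $K$ gives
$$d(x_j,x_{j+1})=d(q_{t_j^{-1}},a_jq_{t_{j+1}})\ge|q_{t_j^{-1}}|+|a_j|+|q_{t_{j+1}}|-4K.$$
The two end terms satisfy the analogous bounds with a loss of $2K$ each. Since $|q_t|+|q_{t^{-1}}|=|t|$, we obtain (3.2). In particular $g\ne1$.

Let $H\subseteq A$ be a subgroup. By (3.2), $\sum|a_j|+m$ is bounded by a constant multiple of $|g|$. So $\langle H,R\rangle$ is quasi-isometrically embedded if $H$ is.

By Lemma 2.1, $[o,go]$ lies in the $O(\delta)$-neighborhood of $\bigcup_j[x_j,x_{j+1}]$. Each $[x_j,x_{j+1}]$ lies within $\max_t|t|+O(\delta)$ of an $\langle H,R\rangle$-translate of $[o,a_jo]$. So $\langle H,R\rangle o$ is quasi-convex if $Ho$ is. ∎

We will always choose the points $q_t$ as follows. For $t=w_i=g_1\cdots g_n$, put
$$v_t=g_1\cdots g_{\lceil n/2\rceil},\qquad v_{t^{-1}}=g_n^{-1}\cdots g_{\lceil n/2\rceil+1}^{-1}.$$
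The $2k$ elements $v_t$ are independent random walks, driven by the $\mu_i$ and the $\check\mu_i$. For every $t\in T$ we have $t=v_tv_{t^{-1}}^{-1}$. Let $\nu_t$ be the hitting measure of the distribution driving $v_t$.

Put $p_t=v_to$, so that $tp_{t^{-1}}=p_t$. Choose geodesics with $[o,t^{-1}o]=t^{-1}[to,o]$, and let $q_t\in[o,to]$ be the point with $|q_t|=(p_t\mid to)$. Then $tq_{t^{-1}}=q_t$. Also, $q_t$ is $O(\delta)$-close to $[o,p_t]$, and
$$d(p_t,q_t)\le(o\mid to)_{p_t}+O(\delta)=(v_t^{-1}o\mid v_{t^{-1}}^{-1}o)+O(\delta).\tag{3.3}$$

## 4 The limit law

**Lemma 4.1.** *Let $\xi,\xi'\in\partial X$ and $h\in G$ satisfy $(h^{-1}o\mid\xi')\le K$ and $(h\xi'\mid\xi)\le K$. If $y,y'\in\overline X$ satisfy $(y\mid\xi),(y'\mid\xi')\ge3K+D$, then $(hy'\mid y)\le K+O(\delta)$.*

*Proof.* By (2.1), $(h^{-1}o\mid y')\le K+O(\delta)$. By (2.2),
$$(hy'\mid h\xi')=(y'\mid\xi')_{h^{-1}o}\ge K+D-O(\delta).$$
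Now apply (2.1) along the sequence $h\xi',hy',y,\xi$. ∎

**Lemma 4.2.** *Let $\xi\in\partial X\setminus(\Lambda H\cup\Omega_H)$, and put $K=\sup_{h\in H}(ho\mid\xi)$. For each finite $F\subset X$ there is $1\ne h\in H$ such that*
$$d(x,hx)\le6K+2(o\mid\xi)_x+O(\delta)\qquad\text{for all }x\in F.$$

*Proof.* Choose $h\ne1$ with $(h\xi\mid\xi)\ge K+D+\max_{x\in F}|x|$. We have $(ho\mid h\xi)\ge|h|-K-O(\delta)$ and $(ho\mid\xi)\le K$. So (2.1) gives $|h|\le2K+O(\delta)$.

Let $x\in F$ and $r=(o\mid\xi)_x$. Then $(x\mid\xi)=|x|-r+O(\delta)$ and $(hx\mid h\xi)\ge(x\mid\xi)-|h|$. Hence $(hx\mid x)\ge|x|-r-|h|-O(\delta)$. Since $|hx|\le|h|+|x|$, it follows that $d(x,hx)\le3|h|+2r+O(\delta)$. ∎

*Proof of the first assertion of Theorem 1.1.* Put $P=\prod_{t\in T}\nu_t(\Omega_H)$.

*Lower bound.* Only the law of $R$ for each $n$ matters. So we may take the $v_t$ to be initial segments of $2k$ independent infinite walks, with limit points $\xi_t$. By (3.3) and Lemma 2.5(a), $d(p_t,q_t)$ is bounded in probability. Hence $(q_t\mid\xi_t)\to\infty$ in probability.

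Let $\mathcal E$ be the event that all the $\xi_t$ lie in $\Omega_H$. It has probability $P$. We claim that almost surely on $\mathcal E$,
$$K_0=\max_t\,\sup\bigl\{(ho\mid\xi_t),\ (h'\xi_{t'}\mid\xi_t):h,h'\in H,\ (h',t')\ne(1,t)\bigr\}<\infty.$$
Only the terms with $t'\ne t$ need an argument. By Lemma 4.1 with $\xi'=\xi$, each $\xi\in\Omega_H$ has a neighborhood in $\partial X$ which contains at most one point of each $H$-orbit. So it suffices to show that $\xi_t\notin H\xi_{t'}$. Given $\xi_{t'}$, the set $H\xi_{t'}\cap\Omega_H$ is discrete. The measure $\nu_t$ is carried by the limit set of a countable group, which is separable, and so meets this discrete set in a countable set. As $\nu_t$ has no atoms, the claim follows.

Therefore, with probability tending to $P$, the event $\mathcal E$ holds and $(q_t\mid\xi_t)\ge3K_0+D$ for all $t$. In that case Lemma 4.1 and (2.1) give $(z\mid q_t)\le K_0+O(\delta)$ for all $z\in Z_t$, where $A=H$. The variable $K_0$ does not depend on $n$, while $|q_t|\to\infty$ in probability. So (3.1) holds, and (3.2) implies (1.1), with probability at least $P-o(1)$.

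*Upper bound.* Take independent points $\eta_t$ with laws $\nu_t$, independent of the walks, and put $\zeta_t=t\eta_t$. Then $\zeta_t$ is the limit point of an infinite walk that begins with the increments of $t$. For a Borel set $U$, martingale convergence shows that $\mathbf 1_{\{\zeta_t\in U\}}-\nu_t(v_t^{-1}U)\to0$ in $L^1$. The $v_t$ are independent, so
$$\operatorname{Prob}(\zeta_t\in U\text{ for all }t)\longrightarrow\prod_t\nu_t(U).\tag{4.1}$$
It remains to show that, outside an event of probability $o(1)$, (1.1) fails whenever some $\zeta_t\notin\Omega_H$. The quantity $r=(o\mid\zeta_t)_{to}=(t^{-1}o\mid\eta_t)$ is bounded in probability by Lemma 2.5(a), while $|t|\to\infty$ in probability.

Suppose that $\zeta_t\in\Lambda H$. Choose $h\in H$ with $(ho\mid\zeta_t)\ge|t|$. Then $(ho\mid to)\ge|t|-r-O(\delta)$, so
$$|h^{-1}t|\le|h|-|t|+2r+O(\delta).$$
This violates (1.1) once $|t|$ is large compared with $r$.

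Suppose that $\zeta_t\notin\Lambda H\cup\Omega_H$. Lemma 4.2 gives $h\ne1$ with
$$|t^{-1}ht|\le6K+2r+O(\delta),\qquad K=\sup_{h\in H}(ho\mid\zeta_t).$$
The law of $\zeta_t$ does not depend on $n$, so $K$ is bounded in probability on this event. But (1.1) requires $|t^{-1}ht|\ge2\lambda|t|$. ∎

## 5 WPD distributions

Let $\mu$ be WPD, and write $\Gamma^+=\Gamma^+_\mu$ and $\Gamma=\Gamma_\mu$. Fix a loxodromic WPD element $f\in\Gamma^+$. Put $\mathcal L=\Gamma^+f^+\subseteq\partial X$, with the subspace topology. This set is infinite because $\mu$ is non-elementary.

The following lemma is related to the asymptotic acylindricity of Maher and Tiozzo [MT2]. We give a proof, since we do not assume that $\Gamma^+$ is a group.

**Lemma 5.1.** *The pointwise stabilizer $E$ of $\mathcal L$ in $G$ is the largest finite subgroup normalized by $\Gamma$. Thus $E=E(\mu)=E(\check\mu)$. For each $K$ there are $b\in\Gamma^+$, with $|b|$ arbitrarily large, such that $\operatorname{Stab}_K(b)\subseteq E$.*

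*Proof.* The elements of $E$ fix three boundary points, one of which is $f^+$. So they move the points $f^jo$, $j\ge0$, by a uniformly bounded amount, and $E$ is finite by WPD. For $\gamma\in\Gamma^+$ we have $\gamma\mathcal L\subseteq\mathcal L$. Hence $\gamma^{-1}E\gamma\subseteq E$, and equality holds by finiteness. Conversely, a finite subgroup normalized by $\Gamma$ commutes with a power of $\gamma f\gamma^{-1}$, so it fixes $\gamma f^+$.

Next we show that for $g\notin E$, the fixed set of $g$ is nowhere dense in $\mathcal L$. Otherwise, after conjugating by an element of $\Gamma^+$, we may assume that $g$ fixes a neighborhood $O$ of $f^+$ in $\mathcal L$ pointwise. Then $g$ moves the points $f^jo$, $j\ge0$, by a bounded amount. By WPD, two of the elements $f^{-j}gf^j$ coincide. So $g$ commutes with a positive power of $f$, and in particular it fixes $f^-$. Iterating that power brings every other point of $\mathcal L$ into $O$. Thus $g\in E$, a contradiction.

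Given $K$, there is $K'$ with the following property. For every $N\ge1$, we have $\operatorname{Stab}_K(b)\subseteq\operatorname{Stab}_{K'}(f^N)$ whenever $bo$ is close enough to $f^+$. Indeed, $[o,bo]$ then passes uniformly close to $f^No$. Choose $N$ so that $F=\operatorname{Stab}_{K'}(f^N)$ is finite. Then choose $\gamma f^+\in\mathcal L$ close to $f^+$ and not fixed by any element of $F\setminus E$. As $j\to\infty$, each element of $F\setminus E$ moves $\gamma f^jo$ arbitrarily far. So $b=\gamma f^j$ works for all large $j$. ∎

*Proof of the second assertion of Theorem 1.1.* It suffices to show that $\nu(\Lambda H\cup\Omega_H)=1$ when $H\cap E=\{1\}$, since the same argument applies to $\check\mu$.

Apply Lemma 2.6 with $x_i=o$ and with $y_i$ an independent point of law $\nu$, and let $n\to\infty$. By (2.1), $\nu$-almost every $\xi$ has the following property. For each $b\in\Gamma^+$ with $|b|\ge2C+D$, there is $g\in\Gamma$ such that
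$$(o\mid\xi)_{go}\le C+O(\delta)\quad\text{and}\quad(o\mid\xi)_{gbo}\le C+O(\delta).$$
Suppose that such a $\xi$ lies outside $\Lambda H\cup\Omega_H$, and let $K$ be as in Lemma 4.2. Choose $b$ as in Lemma 5.1 for the constant $6K+2C+D$. Lemma 4.2, with $F=\{go,gbo\}$, gives $1\ne h\in H$ with $g^{-1}hg\in E$. Then $h\in E$, a contradiction. ∎

The next lemma is a variant of [HMO, Corollary 5.8]. It involves only $\Gamma$-translates of $H$, and it produces an element of the monoid $\Gamma^+$.

**Lemma 5.2.** *Let $H$ be quasi-isometrically embedded in $X$, with $[\Gamma:\Gamma\cap H]=\infty$. For each $K$ there are $b\in\Gamma^+$, with $|b|$ arbitrarily large, such that no set $gHo$ with $g\in\Gamma$ comes within $K$ of both $o$ and $bo$.*

*Proof.* We first record a finiteness property.

(†) *For each $K'$ there is $N$ such that $gHo$ comes within $K'$ of both $o$ and $f^No$ for only finitely many cosets $gH$.*

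Choose $N$ with $\operatorname{Stab}_{2K'}(f^N)$ finite. For such a coset we may take $|g|\le K'$, and $d(gho,f^No)\le K'$ for some $h\in H$. There are finitely many possible $h$, because $|h|\le|f^N|+2K'$. If $g$ and $g'$ have the same $h$, then $g'g^{-1}\in\operatorname{Stab}_{2K'}(f^N)$. This proves (†).

We claim that $g\Lambda H\cap\mathcal L$ is nowhere dense in $\mathcal L$ for each $g\in\Gamma$. Otherwise, after changing $g$ within $\Gamma$, we may assume that $g\Lambda H$ contains a neighborhood of $f^+$ in $\mathcal L$. By quasi-convexity, $gHo$ passes uniformly close to all the points $f^jo$ with $j\ge0$. Applying (†) to the cosets $f^{-j}gH$, we see that a positive power of $f$ fixes $gH$. The closed set $g\Lambda H$ is invariant under this power, so it contains $\mathcal L$.

Now consider all cosets $g'H$ with $\mathcal L\subseteq g'\Lambda H$. Their orbits pass uniformly close to all $f^jo$ with $j\ge0$, so there are finitely many of them by (†). This finite set is mapped into itself by $\gamma^{-1}$ for each $\gamma\in\Gamma^+$, so it is $\Gamma$-invariant. It contains $gH$. Hence the $\Gamma$-orbit of $H$ in $G/H$ is finite, a contradiction. The claim follows.

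By quasi-convexity and (†), there are a neighborhood $O$ of $f^+$ in $\overline X$ and a finite set of cosets which contains every $gH$ whose orbit comes within $K$ of both $o$ and a point of $O\cap X$. By the claim, we can choose $\gamma f^+\in\mathcal L$ in the interior of $O$ and outside $g\Lambda H$ for each of these cosets with $g\in\Gamma$. Then $b=\gamma f^j$ works for all large $j$. ∎

## 6 Exponential bounds

Keep the notation of Section 5, and let $1\in A=A^{-1}$. Given $b\in\Gamma^+$ and $g\in\Gamma$, let $\pi_g$ be the position along $\sigma=g[o,bo]$, and put
$$V_g=\{x\in X:\pi_g(x)\ge|b|-C-D\}.$$

**Definition 6.1.** The element $b$ is a *gate* for $A$ if $|b|\ge2C+D$ and the following hold for every $g\in\Gamma$ with $\pi_g(o)\le C$.

1. $Ao\cap V_g=\emptyset$.
2. If $a\in AA$ and $aV_g\cap V_g\ne\emptyset$, then $a\in E$.

Condition (2) implies that $V_g$ contains at most $|E|$ points of each set $Ax$.

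**Proposition 6.2.** *A gate exists in each of the following cases.*

*(i) Some loxodromic element $f_0\in\Gamma^+$ is transverse to $A$.*

*(ii) $A=H$ is a quasi-isometrically embedded subgroup with $[\Gamma:\Gamma\cap H]=\infty$.*

*Proof.* Fix a finite set $S\subset\Gamma^+$ with $\mu^{*M}(S)>1/2$. For any $b_1,b_2\in\Gamma^+$, Lemma 2.5(b) gives $s\in S$ with $(b_1^{-1}o\mid sb_2o)\le C$. Put $b=b_1sb_2$. We always take $|b_2|$ so large that $|b|\ge|b_1|+C+2D$. There is a constant $C_1$, depending only on $\mu$, with the following two properties. The segment $\sigma[0,|b_1|]$ is within Hausdorff distance $C_1$ of $g[o,b_1o]$. The point $\sigma(|b_1|)$ is within $C_1$ of both $gb_1o$ and $gb_1so$.

We will choose $b_1$, with $|b_1|\ge C+D$, so that the following hold for all such $b_2$, all $g\in\Gamma$ with $\pi_g(o)\le C$, and all $a\in AA$.

- **(α)** $\pi_g(ao)\le|b_1|$.
- **(β)** If $aV_g\cap V_g\ne\emptyset$, then $a$ moves each point of $\sigma[\,|b_1|,\,|b|-C-D\,]$ by at most $|b_1|+O(\delta)$.

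This will suffice. Condition (1) follows from (α). In the situation of (β), $a$ moves both $gb_1so$ and $gbo$ by at most a constant $K$ that is independent of $b_2$. By Lemma 5.1, we can choose $b_2$ with $\operatorname{Stab}_K(b_2)\subseteq E$. Then $(gb_1s)^{-1}a(gb_1s)\in E$, so $a\in E$. This is condition (2).

*Case (i).* Take $b_1=f_0^j$. Since $f_0$ is transverse to $AA$, there is $\ell\ge C+D$, independent of $j$ and $b_2$, with the following property. No geodesic $[o,ao]$ with $a\in AA$ passes within $D$ of both endpoints of a $G$-translate of a length $\ell$ subsegment of $\sigma[0,|b_1|]$. Choose $j$ with $|b_1|\ge5\ell$.

If $\pi_g(ao)>2\ell$, then $[o,ao]$ runs along $\sigma[\ell,2\ell]$ by (T1), which is impossible. So $\pi_g(ao)\le2\ell$, and (α) holds.

Suppose that $y,ay\in V_g$. Apply Lemma 2.2 with
$$x=o,\qquad r_1=2\ell,\qquad r_0=3\ell,\qquad r_2=|b|-C-D.$$
Part (b) and the choice of $\ell$ give $|\tau|<2\ell$. Part (a) then gives (β).

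*Case (ii).* Let $Ho$ be $\kappa$-quasi-convex. Choose $b_1$ by Lemma 5.2, for the constant $\kappa+C+C_1+D$. If $\pi_g(ho)>|b_1|$ for some $h\in H$, then $[o,ho]$ runs along $\sigma[C,|b_1|]$. So $g^{-1}Ho$ comes within that constant of both $o$ and $b_1o$, which is impossible. This proves (α).

Suppose that $a\in H$ and $y,ay\in V_g$. By (α), Lemma 2.2(a) applies to every point $x=a^jo$, with $r_1=r_0=|b_1|$ and $r_2=|b|-C-D$. Hence
$$d(a^jo,u)-d(a^{j+1}o,u)=\tau+O(\delta)\qquad\text{for all }j\in\mathbb Z,$$
with the same $u$ and $\tau$. Distances are non-negative, so summing as $j\to\pm\infty$ gives $|\tau|=O(\delta)$. This proves (β). ∎

*Proof of Theorems 1.2 and 1.3.* If $1\ne h\in H\cap E(\mu_i)$, then a positive power of $w_i$ commutes with $h$. If $[\Gamma_{\mu_i}:\Gamma_{\mu_i}\cap H]<\infty$, then a positive power of $w_i$ lies in $H$. This proves the last assertion of Theorem 1.3.

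For the remaining assertions, put $A=H$ in Theorem 1.3. By Proposition 6.2, each $\mu_i$ and each $\check\mu_i$ has a gate for $A$. We will verify (3.1) with the required probability.

Fix $t\in T$. Let $b$, $C$ and $E$ belong to the distribution driving $v_t$. Condition on all $v_{t'}$ with $t'\ne t$, and put $y=v_{t^{-1}}^{-1}o$. Write $v_t=uu'$, where $u$ and $u'$ are independent walks of length at least $n/4-1$. Then $p_t=uu'o$ and $to=uu'y$. We claim that, outside an event of small probability,
$$(z\mid p_t)\le|q_t|-D+O(\delta)\quad\text{for all }z\in Ao\cup\{ap_{t'}:a\in A,\ (a,t')\ne(1,t)\}.\tag{6.1}$$

First condition on $u'$. Apply Lemma 2.6 to $u$, with $x_1=x_2=o$, $y_1=u'o$ and $y_2=u'y$. Outside probability $B\theta^{n/4-1}$, some prefix $g$ of the walk $u$ satisfies
$$\pi_g(o)\le C\quad\text{and}\quad\pi_g(p_t),\ \pi_g(to)\ge|b|-C.$$
Since $|q_t|=(p_t\mid to)$, (T2) gives (6.1) for every $z\notin V_g$. This covers $Ao$, by Definition 6.1(1). It also covers the points $ap_t$ with $a\ne1$, by Definition 6.1(2), because $p_t\in V_g$ and $A\cap E=\{1\}$.

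Every remaining point $z$ belongs to the set
$$Y=\bigcup_g\ \bigcup_{t'\ne t}\,(Ap_{t'}\cap V_g),$$
where $g$ ranges over all prefixes of $u$ with $\pi_g(o)\le C$. This set has at most $2k(n+1)|E|$ elements, and it does not depend on $u'$.

Now condition on the increments of $u$ instead. For each $z\in Y$, apply Lemma 2.6 to $u'$, with
$$x_1=u^{-1}o,\qquad x_2=u^{-1}z,\qquad y_1=o,\qquad y_2=y.$$
Outside probability $B\theta^{n/4-1}$, we obtain a translate of $[o,bo]$ along which $o$ and $z$ have positions at most $C$, while $p_t$ and $to$ have positions at least $|b|-C\ge C+D$. Again (T2) gives (6.1).

A union bound shows that (6.1) holds for all $t$ outside probability
$$2k\Bigl(1+2k(n+1)\max_i|E(\mu_i)|\Bigr)B\theta^{n/4-1}.$$
This has the required form, after adjusting the constants.

Finally, $aq_{t'}$ is $O(\delta)$-close to $[ao,ap_{t'}]$. So (T3) extends (6.1) to all $z\in Z_t$. Since $(q_t\mid p_t)\ge|q_t|-O(\delta)$, (2.1) gives
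$$(z\mid q_t)\le|q_t|-D+O(\delta)\le|q_t|-20\delta.$$
Proposition 3.1 completes the proof. ∎

## 7 Applications and examples

### 7.1 Generating distributions

**Corollary 7.1.** *Let $G$ have a non-elementary action on $X$ with a loxodromic WPD element, and no non-trivial finite normal subgroup. Suppose that $\Gamma^+_{\mu_i}=G$ for all $i$. Then each of the following holds with probability $1-O(e^{-cn})$, for some $c>0$.*

1. *$R$ combines with a given quasi-isometrically embedded subgroup of infinite index.*
2. *For a given $r$, the subgroup $R$ combines simultaneously with all subgroups $H$ such that $\operatorname{diam}(Ho)\le r$.*
3. *A given non-trivial $W\in G*\mathbb F_k$ satisfies $W(w_1,\dots,w_k)\ne1$.*

*Proof.* Part (1) is a case of Theorem 1.3. For (2) and (3), apply Theorem 1.2 to a set $A=\{g:|g|\le r\}$, to which every loxodromic element is transverse. ∎

Part (1) applies to quasi-convex subgroups of hyperbolic groups and to convex cocompact subgroups of mapping class groups and of $\operatorname{Out}(\mathbb F_N)$. Part (3) removes the finite support hypothesis from [AH, Theorem 1.10]; see [BS] for quantitative results on mixed equations. Theorem 1.2 also applies to infinite index relatively quasi-convex subgroups of relatively hyperbolic groups, since [AH, Proposition 6.4] supplies transverse elements for them.

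### 7.2 Proof of Theorem 1.4(a) and (b)

Let $\phi\colon G=\mathbb Z*\mathbb Z^{d-1}\to\mathbb Z^d$ be the abelianization, with kernel $N$. The group $G$ acts freely and transitively on the edges of the Bass–Serre tree $X$. Let $o$ be the midpoint of the edge joining the vertices fixed by the two factors. The distribution is symmetric and WPD, and $E(\mu)=\{1\}$.

The group $N$ acts freely on $X$. The quotient $\mathcal K=N\backslash X$ is a complete bipartite graph with both sides infinite, and its edges $e_z$ are indexed by $z\in\mathbb Z^d$.

Fix a standard basis vector $z$. Let $Y\subset X$ be the component containing $o$ of the preimage of $\mathcal K\setminus e_z$, and let $H$ be its stabilizer in $N$. The graph $\mathcal K\setminus e_z$ has finite diameter, so $H$ acts coboundedly on the subtree $Y$. Hence $Ho$ is quasi-convex and $\Lambda H=\partial Y\ne\partial X$. As $\nu$ has full support, $\nu(\Lambda H)<1$.

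*If $to\in Y$ for some $t\in T$, then $R$ is not free from $H$.* Indeed, $Y\cap tY$ is then a component of the preimage of $\mathcal K\setminus(e_z\cup e_{z+\phi(t)})$. This graph is connected and contains a cycle. So some non-trivial element of $N$ preserves both $Y$ and $tY$, and $H\cap tHt^{-1}\ne\{1\}$.

The walk $w(j)o$ moves between midpoints of adjacent edges. It can therefore leave $Y$, or leave a branch attached to $Y$, only by way of a visit of the simple random walk $\phi(w(j))$ to $z$.

Let $d\ge3$. By transience, $\phi(w(j))$ avoids $z$ forever with positive probability, so $\nu(\Lambda H)>0$. Let $\zeta_t$ be as in Section 4. If $\zeta_t\in\partial Y$ but $to\notin Y$, then the corresponding infinite walk visits $z$ at some time $j\ge n$. This has probability $o(1)$. By (4.1),
$$\operatorname{Prob}(R\text{ is free from }H)\le\operatorname{Prob}(\zeta_t\notin\Lambda H\text{ for both }t)+o(1)\longrightarrow(1-\nu(\Lambda H))^2.$$
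Theorem 1.1 gives the matching lower bound. This proves (a).

Let $d=2$. By recurrence, $\phi(w(j))=z$ infinitely often. At those times $w(j)^{-1}Y$ lies on one side of $o$, so $\nu(w(j)^{-1}\partial Y)$ is at most a fixed constant less than $1$. This martingale converges to the indicator of the event that the limit point lies in $\partial Y$. Hence $\nu(\Lambda H)=0$. On the other hand, $\phi(w(j))$ avoids $z$ up to time $n$ with probability asymptotic to $\pi/\log n$ [DE], and in that case $w(n)o\in Y$. This proves (b). ∎

### 7.3 Proof of Theorem 1.4(c)

Finitely generated subgroups of $\mathbb F_2$ are quasi-isometrically embedded, so Theorem 1.3 applies to them. Let $u_1,u_2,\dots$ enumerate the non-trivial reduced words. We construct finitely generated subgroups $H_1\le H_2\le\cdots$, elements $z_m$, and integers $n_1<n_2<\cdots$ with the following properties.

- The element $z_m$ is free from $H_m$, and $J_m=\langle H_m,z_m\rangle$ has infinite index.
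- For all $n\ge n_m$, the element $w(n)$ is free from $J_m$ with probability at least $1-1/m$.

Start with $H_1=\{1\}$, a generator $z_1$, and $n_1=1$.

Suppose that stage $m$ is complete. With probability bounded away from zero, a long random walk gives a cyclically reduced word beginning with $u_m$. By Theorem 1.3 with $k=2$, there is a pair $(y,y')$ free from $J_m$ in which $y$ is such a word. Then $J'=\langle J_m,y\rangle$ has infinite index. By Theorem 1.3 again, there is $n_{m+1}>n_m$ such that, for all $n\ge n_{m+1}$, the element $w(n)$ is free from $J'$ with probability at least $1-1/(m+1)$.

Let $W_m$ be the finite set of elements of length at most $n_{m+1}$ which are free from $J_m$. For $w\in W_m$, the subgroup $\langle H_m,w\rangle$ contains no non-trivial power of $z_m$. So it meets the free group $\Gamma=\langle z_m,y\rangle$ in a subgroup of infinite index, and the same is true of $H_m$.

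Apply Theorem 1.3 to two simple random walks on $\Gamma$. The point $y^+\in\Lambda\Gamma$ begins with $u_m$, so the first walk begins with $u_m$ with probability bounded away from zero. We obtain a pair $(h,z_{m+1})$ in $\Gamma$ such that $h$ begins with $u_m$, and such that the pair is free from $H_m$ and from every $\langle H_m,w\rangle$ with $w\in W_m$.

Put $H_{m+1}=\langle H_m,h\rangle$. Since $J_{m+1}\le J'$, both properties hold at stage $m+1$. Each $w\in W_m$ is free from $J_{m+1}$, so $W_m\subseteq W_{m+1}$.

Let $H=\bigcup_mH_m$. Every reduced word is a prefix of an element of $H$, so $\Lambda H=\partial X$. Every element of $W_m$ is free from all the $H_j$, and hence from $H$. For $n_m\le n\le n_{m+1}$, we have $w(n)\in W_m$ with probability at least $1-1/m$. ∎
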